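# A potential-independent speed limit on tachyon fields from photon transparency and dark radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rolling tachyon is a dark energy candidate whose Dirac-Born-Infeld action ties the fine-structure constant $\alpha$ to its potential. For six specific potentials, this link has been used to bound its present equation of state by $1+w_0<10^{-9}$. The same action lets photon pairs annihilate into tachyon quanta, at a rate fixed by the height of the potential alone. We use this process to derive bounds for any light potential, with or without an additional cosmological constant. The transparency of the universe gives $1+w_0<5\times10^{-31}$ and rules out the model in which the tachyon alone is the dark energy. With a standard thermal history below 100 MeV, the measured radiation density gives $1+w_0<10^{-51}$ and $|\Delta\alpha/\alpha|<10^{-42}$ since recombination. A published collider limit then becomes applicable and gives $1+w_0<5\times10^{-55}$. We also derive an exact relation between $w_0$ and the history of $\alpha$, which shows how far fine-structure data alone can constrain designer potentials.

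## 1 Introduction

The expansion of the universe is accelerating [1], and it is not known whether the cause is a cosmological constant or a field. One candidate from string theory is the rolling tachyon [2], a scalar $\phi$ on a D-brane described by the Dirac-Born-Infeld (DBI) action. Its equation of state measures its speed, $1+w=\dot\phi^2$.

If the gauge field on the brane is the photon, $\alpha$ is inversely proportional to the tachyon potential $V(\phi)$ [3]. Tests of the stability of $\alpha$ therefore limit the speed of the field [4, 5]. The most complete analysis is that of Dias et al. [6]. For six potentials, they found $1+w_0\lesssim10^{-3}$ from cosmological data and $1+w_0\lesssim10^{-9}$ after adding fine-structure data. They estimated that free-fall tests might reach $10^{-11}$. They left open whether a designer potential could allow $1+w_0>10^{-3}$, and what happens when the tachyon is only a spectator.

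These analyses omit the terms of the DBI action that couple photons to derivatives of $\phi$. Several results bear on such terms. A rolling tachyon slows light to the speed $\sqrt{1-\dot\phi^2}$ [7]. The GW170817 limit on disformal couplings [8] thus translates into $\dot\phi^2\lesssim6\times10^{-15}$, and vacuum Cherenkov limits [9] into $\dot\phi^2\lesssim10^{-19}$. Townsend noted that a constant brane tension cannot be the cosmological constant, because the maximal Born-Infeld electric field would be far too small [10]. That argument does not immediately cover a tachyon, whose spatial gradients raise the maximal field.

The derivative coupling is also that of brane fluctuations, or branons. Cembranos, Dobado and Maroto computed their thermal production and used the cosmic radiation density to constrain them [11], and we borrow that idea. Laboratory and stellar limits on disformally coupled scalars reach about $10^2$ GeV [12], and light-by-light scattering gives a similar limit on the Born-Infeld scale [13]. These limits rely on couplings to fermions that are absent here, or on energies far above the meV scale at which a dark energy tachyon action stops being valid.

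In this work we bound the height of the potential in steps, starting from the meV scale and using the action only at energies where it is valid. We then convert this into limits on $1+w_0$ and $\Delta\alpha/\alpha$ that do not depend on the shape of the potential. Section 2 presents the model and the data, and section 3 treats each probe. We discuss the results in section 4 and conclude in section 5. All results are analytic.

## 2 General aspects

### 2.1 Theoretical background

We use signature $(-,+,+,+)$ and the reduced Planck mass $M_P$. The action is

$$
S=\int d^4x\sqrt{-g}\left(\frac{M_P^2}{2}R-\Lambda\right)-\int d^4x\,V(\phi)\sqrt{-\det(h_{\mu\nu}+\lambda F_{\mu\nu})}+S_m ,\tag{2.1}
$$

where $h_{\mu\nu}=g_{\mu\nu}+\partial_\mu\phi\,\partial_\nu\phi$ and $\lambda$ is the inverse of the warped string tension. Matter, described by $S_m$, couples minimally to $g_{\mu\nu}$ and to the photon. The constant energy density $\Lambda$ may have either sign. The choice $\Lambda=0$ is the $T$CDM model of [6], and other choices include spectator tachyons.

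To second order in $F$, the brane Lagrangian is

$$
\mathcal L=-V\sqrt{-h}\left(1+\frac{\lambda^2}{4}h^{\mu\rho}h^{\nu\sigma}F_{\mu\nu}F_{\rho\sigma}\right).\tag{2.2}
$$

Replacing $h$ by $g$ in the photon term, as in [3, 6], gives

$$
\alpha=\frac{1}{4\pi\lambda^2V},\qquad \frac{\Delta\alpha}{\alpha_0}=\frac{V_0}{V}-1 ,\tag{2.3}
$$

where a subscript 0 denotes the present value. For a homogeneous field,

$$
\rho_\phi=bV,\qquad P_\phi=-\frac Vb,\qquad 1+w=\dot\phi^2,\qquad b\equiv(1-\dot\phi^2)^{-1/2}.\tag{2.4}
$$

We make three assumptions.

- **(A1)** The background is homogeneous and spatially flat, as in [6]. The components other than $\phi$ and $\Lambda$ have total density $\rho_o\ge0$ and pressure $P_o\ge0$.
- **(A2)** The tachyon is light: $|d^nV/d\phi^n|\le\mu^nV$ for $n\le4$ over the field range visited, with $\mu=10^{-10}\,{\rm eV}\approx7\times10^{22}H_0$. The potentials of [6] evolve on cosmological time scales and lie far inside this class.
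- **(A3)** $V\ge(1\,{\rm meV})^4$ for $z\le0.15$. Otherwise the expansion (2.2), and with it Maxwell theory, would fail for fields of 2 V/m. In an accelerating $T$CDM universe this assumption follows from (2.7) below.

Let $\rho_c=3M_P^2H^2$, and let $q=-1-\dot H/H^2$ be the deceleration parameter. The Friedmann equations are

$$
\rho_c=\rho_\phi+\Lambda+\rho_o,\qquad \tfrac23(1+q)\rho_c=(\rho_\phi+P_\phi)+(\rho_o+P_o).\tag{2.5}
$$

Since $\rho_\phi+P_\phi=bV\dot\phi^2$, the second equation gives

$$
1+w\le b\,\dot\phi^2\le\frac{2(1+q)}{3}\frac{\rho_c}{V}.\tag{2.6}
$$

The difference of the two equations is $(1-2q)\rho_c/3=-P_\phi+\Lambda-P_o$. Using $-P_\phi\le V\le\rho_\phi$, we obtain

$$
\frac{1-2q}{3}\,\rho_c\le V+\Lambda\le\rho_c .\tag{2.7}
$$

These inequalities involve neither slow roll nor initial conditions, and they allow energy exchange between the tachyon and matter. If $q_0\le1/2$, and $q\le2$ at earlier times, they imply

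$$
1+w_0\le\frac{\rho_{c0}}{V_0},\qquad |V(z)-V_0|\le2\rho_c(z).\tag{2.8}
$$

The second inequality also uses $\dot H\le0$, which follows from (2.5). A lower bound on $M\equiv V_0^{1/4}$ therefore limits both the speed of the field and the variation of $\alpha$.

Such a bound comes from the terms lost when $h$ is replaced by $g$. Around a constant field, let $\chi=\sqrt V\,\delta\phi$ be the canonical fluctuation. Equation (2.2) then contains the vertex

$$
\mathcal L_{\rm int}=\frac{1}{2V}\,T^{\mu\nu}\,\partial_\mu\chi\,\partial_\nu\chi ,\tag{2.9}
$$

where $T^{\mu\nu}$ is the Maxwell stress tensor. This vertex is present even when the background does not move. At squared centre-of-mass energy $s$, it gives (appendix A)

$$
\sigma(\gamma\gamma\to\chi\chi)=\frac{s^3}{7680\,\pi V^2}.\tag{2.10}
$$

The same formula holds on a rolling background. For constant $V$, the metric $h$ is the one induced on the surface $x^4=\phi(x)$ in a flat five-dimensional space, and (2.2) is invariant under boosts along $x^4$. Such a boost removes a uniform $\dot\phi$, replaces $dt$ by $dt/b$, and leaves spatial distances unchanged. The absorption probability per unit length, expressed in wavenumbers, is therefore independent of $\dot\phi$. Derivatives of $V$ give corrections suppressed by powers of $b\mu$ over a photon wavenumber. This ratio is at most about $10^{-3}$ in everything that follows.

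String corrections to (2.10) appear at $s\sim2\pi/\lambda\simeq1.9\sqrt V$, and loop corrections have relative size $s^2/(16\pi^2V)$. We use (2.10) only when the collisions have a mean

$$
\langle s\rangle\lesssim0.1\sqrt V .\tag{2.11}
$$

### 2.2 Data

We need only the following inputs.

- **Expansion history.** We take $H_0\le75\ {\rm km\,s^{-1}Mpc^{-1}}$, so that $\rho_{c0}<4.6\times10^{-47}\,{\rm GeV}^4$. We take $q\le1/2$ for $z\le0.15$, which is weaker than requiring acceleration, and $q\le2$ before. At $z=1100$, $\rho_c\simeq2.1\times10^{-38}\,{\rm GeV}^4$ [14]. The present temperature of the cosmic microwave background (CMB) is $T_0=2.35\times10^{-4}$ eV.
- **Distant sources.** Active galaxies at $z\ge0.15$, more than 500 Mpc away, are detected at photon energies from $5.9\times10^{-6}$ eV (21 cm) to 5 eV, and from 0.5 keV to 200 GeV. The quasar 3C 273 [15] and the Fermi-LAT blazars [16] cover these bands.
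- **Radiation density.** Planck, ACT and SPT data give $N_{\rm eff}=2.89\pm0.12$, which is the larger of the two CMB values in [17]. Primordial abundances alone give $2.976\pm0.093$ [17].
- **Fine-structure data.** We use $\Delta\alpha/\alpha_0=(1.3\pm1.4)\times10^{-6}$ at $z=1.15$ [18] and $(-2.2\pm7.3)\times10^{-5}$ at $5.5<z<7.1$ [19]. At recombination we use the conservative limit $|\Delta\alpha/\alpha_0|<10^{-2}$ [20].
- **Light-by-light scattering.** ATLAS data exclude a Born-Infeld scale between about 10 GeV and 100 GeV. The analysis makes no statement below 10 GeV [13].

## 3 Probes under investigation and results

### 3.1 Fine-structure constant

#### 3.1.1 Description

We first ask what can be said about arbitrary potentials within the approximations of [6]. In this subsection only, we ignore (2.9) and take the tachyon energy to be separately conserved. Assumptions (A2) and (A3) are not needed here.

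Since $P_\phi=-V^2/\rho_\phi$, the conservation law $\dot\rho_\phi=-3H(\rho_\phi+P_\phi)$ is equivalent to

$$
d(a^6\rho_\phi^2)=V^2\,d(a^6).\tag{3.1}
$$

For constant $V$ this is the Chaplygin gas [21]. Suppose that the field is at rest at some early scale factor $a_i$, and set $\alpha(a)=\alpha(a_i)$ for $a<a_i$. Integrating (3.1), and using (2.3) and $\rho_\phi^2/V^2=-1/w$, gives the exact relation

$$
-\frac1{w_0}=\int_0^1\left(\frac{\alpha_0}{\alpha(a)}\right)^2d(a^6).\tag{3.2}
$$

Conversely, every smooth non-decreasing history $\alpha(a)$ comes from some potential. Equation (2.3) fixes $V(a)$, and (3.1) fixes $\rho_\phi(a)\ge V(a)$. Then $\dot\phi^2=1-V^2/\rho_\phi^2$ is positive once $V$ has started to fall, so $\phi(a)$ is monotonic and $V(\phi)$ is defined parametrically.

#### 3.1.2 Constraints

If $\alpha(a)/\alpha_0\ge1-\delta(a)$, then (3.2) and $1+w_0\le-1/w_0-1$ give

$$
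1+w_0\le\int_0^1\left[(1-\delta)^{-2}-1\right]d(a^6).\tag{3.3}
$$

Consider a field that is at rest at recombination and afterwards rolls downhill. Then $\alpha$ never decreases, so each lower limit on $\alpha$ also holds at all later times. At $2\sigma$ we may take $\delta=1.5\times10^{-6}$ for $z\le1.15$, $\delta=1.7\times10^{-4}$ for $1.15<z\le5.5$, and $\delta=10^{-2}$ before. The weights of these intervals in (3.3) are $0.99$, $0.0101$ and $1.3\times10^{-5}$. Hence

$$
1+w_0<7\times10^{-6}.\tag{3.4}
$$

No designer potential of this kind reaches $10^{-3}$.

A designer potential can, however, exceed $10^{-9}$. Let $\alpha$ rise by one part in $10^6$ during a short interval at $z=0.2$, and let it be constant otherwise. Atomic clocks and the Oklo reactor then see no effect. The field is still coasting today, and (3.2) gives $1+w_0\simeq2\times10^{-6}/1.2^6\simeq7\times10^{-7}$. A much stronger bound for general potentials therefore needs a different probe.

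### 3.2 Transparency of the universe

#### 3.2.1 Description

A photon of wavenumber $\omega$ can annihilate with a CMB photon through (2.10). At CMB temperature $T$, the net attenuation of a beam per unit length obeys (appendix B)

$$
\Gamma_{\rm net}\ge\frac{2\pi^3}{4725}\,\frac{\omega^3T^6}{V^2}\left(1-e^{-\omega/T}\right).\tag{3.5}
$$

The last factor allows for the inverse reaction in any background of tachyon quanta whose occupation numbers do not exceed those of the CMB. The collisions have $\langle s\rangle\simeq20\,\omega T$, so (2.11) requires

$$
\omega\le\frac{\sqrt V}{200\,T}.\tag{3.6}
$$

We exclude a model if the optical depth $\tau$ to a detected source exceeds 50. This is very conservative: a source with an apparent luminosity of $10^{40}\,{\rm erg\,s^{-1}}$ would then have to radiate more than $c^5/G$. As usual in opacity arguments, we assume that the detected photons come from the source and were not regenerated near us.

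#### 3.2.2 Constraints

For $z\le0.15$, the condition $q\le1/2$ gives $H\le H_0(1+z)^{3/2}$, and so $\rho_c<7\times10^{-11}\,{\rm eV}^4$. By (2.7), $V$ changes by less than this amount over the interval. By (2.6) and (A3), $b\le71$. The interval lasts long enough for light to cover at least $500/b$ Mpc. Since $\omega$ and $T$ were larger in the past, using their present values in (3.5) underestimates $\tau$. We distinguish two cases.

*Case $M<10$ meV.* Along the path, $10^{-12}\le V/{\rm eV}^4\le1.01\times10^{-8}$. Radiation at 21 cm satisfies (3.6) throughout. Even for the largest $V$ and a path of only 7 Mpc, (3.5) gives $\tau>10^5$. This case is excluded.

*Case $M\ge10$ meV.* Now $V$ and $b$ are constant to better than one per cent. A path of 500 Mpc, or $7.8\times10^{31}\,{\rm eV}^{-1}$, gives

$$
\tau\ge1.6\times10^8\,\frac{\omega^3}{M^8}\left(1-e^{-\omega/T_0}\right),\tag{3.7}
$$

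with $\omega$ and $M$ in eV. By (3.6) and (3.7), a detection at $\omega$ excludes the interval

$$
0.22\,\omega^{1/2}\le M\le6.5\,\omega^{3/8}\left(1-e^{-\omega/T_0}\right)^{1/8}.\tag{3.8}
$$

This interval is non-empty in both observed bands and moves continuously with $\omega$. The band from 21 cm to 5 eV therefore excludes $10\,{\rm meV}\le M\le11\,{\rm eV}$. The band from 0.5 keV to 200 GeV excludes $5\,{\rm eV}\le M\le110\,{\rm keV}$. The two ranges overlap, and with (2.8) we obtain

$$
M>0.1\,{\rm MeV},\qquad 1+w_0<5\times10^{-31}.\tag{3.9}
$$

In $T$CDM, (2.7) requires $V_0\le\rho_{c0}$, which is thirty orders of magnitude below this limit. The model is therefore excluded for every potential obeying (A2), whatever its value of $w_0$. For $V=2.5\times10^{-11}\,{\rm eV}^4$, the observed dark energy density, (3.5) gives 21 cm radiation an absorption length below 100 astronomical units. The collisions responsible have $\langle s\rangle<10^{-2}\sqrt V$, well inside the range of validity of the action.

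### 3.3 Dark radiation

#### 3.3.1 Description

The same reaction fills the early universe with tachyon quanta. By (A2), they are still relativistic at recombination and contribute to $N_{\rm eff}$.

Here we add the assumption of a standard thermal history below 100 MeV. The universe is radiation dominated, it expands adiabatically, and neutrinos contribute at least their standard value of $3.044$ to $N_{\rm eff}$. The numbers of energy and entropy degrees of freedom in the Standard Model plasma are then at most 18 [22].

We assume nothing about the initial tachyon abundance, and count only the production below

$$
T_*=\min(100\,{\rm MeV},\,M/40).\tag{3.10}
$$

Thermal collisions have $\langle s\rangle\simeq118\,T^2$, so (2.11) holds for $T\le T_*$. Equations (2.6) and (2.8) also show that $\dot\phi^2$ and $|V/V_0-1|$ are below $10^{-5}$ at these temperatures.

Appendix B shows that the number density $n$ of tachyon quanta, while below its equilibrium value $n_{\rm eq}$, obeys

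$$
\dot n+3Hn\ge\Gamma_\chi\,(n_{\rm eq}-n),\qquad \Gamma_\chi=\frac{32\pi^7}{99225}\frac{T^9}{V^2}\simeq0.97\,\frac{T^9}{V^2}.\tag{3.11}
$$

Including the tachyon, there are at most 19 degrees of freedom. Thus $H\le1.45\,T^2/M_P$, and

$$
\frac{\Gamma_\chi}{H}\ge0.67\,\frac{M_PT^7}{M^8}.\tag{3.12}
$$

#### 3.3.2 Constraints

Suppose that $0.1\,{\rm MeV}\le M\le15\,{\rm GeV}$. At $T_*$, the ratio (3.12) exceeds $10^6$ if $M\le4$ GeV, and exceeds 60 otherwise. It falls as $T^7$, so the integral $I=\int\Gamma_\chi\,dt$ after $T_*$ is at least about one seventh of this value. The energy given to the tachyon cools the plasma by at most 2% at 100 MeV. Allowing for this, $I>7$.

Let $Y$ be the ratio of $n$ to the Standard Model entropy density, and let $g_s(T)$ count the entropy degrees of freedom. The equilibrium value $Y_{\rm eq}\propto1/g_s$ does not decrease with time. Producing tachyon quanta can only lower the comoving Standard Model entropy. Equation (3.11) then gives $\dot Y\ge\Gamma_\chi[Y_{\rm eq}(T_*)-Y]$ for as long as the bracket is positive, and hence

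$$
Y\ge(1-e^{-I})\,Y_{\rm eq}(T_*).\tag{3.13}
$$

The mean energy per quantum is at least its equilibrium value at the temperature of last scattering, which lies below $T_*$. If the quanta decouple before the neutrinos, entropy conservation therefore gives

$$
\Delta N_{\rm eff}\ge(1-e^{-I})\,\frac47\left(\frac{10.75}{g_s(T_*)}\right)^{4/3}>0.28 .\tag{3.14}
$$

If they decouple later, their temperature is at least $(4/11)^{1/3}$ times that of the photons, and $\Delta N_{\rm eff}\ge4/7$.

In both cases $N_{\rm eff}>3.32$, which is $3.6\sigma$ above the CMB measurement. At the top of the range of $M$, the quanta decouple well before nucleosynthesis. There the primordial abundances give an independent exclusion at $3.7\sigma$, which does not depend on the late-time expansion.

Section 3.2 has already excluded smaller values of $M$. With (2.3) and (2.8), we conclude that

$$
\boxed{M>15\,{\rm GeV},\qquad 1+w_0<10^{-51},\qquad |\Delta\alpha/\alpha_0|<10^{-42}\ \text{ for }z\le1100.}\tag{3.15}
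$$

### 3.4 Light-by-light scattering

#### 3.4.1 Description

So far we have used only the quadratic action (2.2). In terms of the canonical field strength $f=\lambda\sqrt V\,F$, the full determinant at constant $\phi$ gives

$$
\mathcal L=-V\sqrt{1+\frac{f_{\mu\nu}f^{\mu\nu}}{2V}-\frac{(f_{\mu\nu}\tilde f^{\mu\nu})^2}{16V^2}} .\tag{3.16}
$$

Up to a constant, this is the Born-Infeld Lagrangian tested in [13], with mass scale $M$. By (A2), tachyon exchange makes a negligible contribution to $\gamma\gamma\to\gamma\gamma$.

#### 3.4.2 Constraints

The limit of [13] cannot be used by itself, since it does not apply for $M\lesssim10$ GeV. Equation (3.15) removes that range. Combining the two results gives

$$
M\gtrsim100\,{\rm GeV},\qquad 1+w_0\lesssim5\times10^{-55}.\tag{3.17}
$$

## 4 Discussion

Table 1 collects the results. The transparency bound needs no assumption about the early universe. It is already eleven orders of magnitude stronger than the limit implied by vacuum Cherenkov radiation. The dark radiation bound lies forty-two orders of magnitude below that of [6].

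| Input | Potentials | $M$ | $1+w_0$ | Relative change of $\alpha$ since $z=1100$ |
|---|---|---|---|---|
| Fine-structure data [6] | six families, $\Lambda=0$ | – | $\lesssim10^{-9}$ | – |
| GW170817, inferred from [7, 8] | any | – | $\lesssim6\times10^{-15}$ | – |
| Cherenkov, inferred from [7, 9] | any | – | $\lesssim10^{-19}$ | – |
| Transparency | any light one, any $\Lambda$ | $>0.1$ MeV | $<5\times10^{-31}$ | $<5\times10^{-22}$ |
| + dark radiation | any light one, any $\Lambda$ | $>15$ GeV | $<10^{-51}$ | $<10^{-42}$ |
| + light-by-light [13] | any light one, any $\Lambda$ | $\gtrsim100$ GeV | $\lesssim5\times10^{-55}$ | $\lesssim5\times10^{-46}$ |

*Table 1. Earlier limits (first three rows) and those derived here (last three rows).*

In the models that survive, (2.7) and (3.15) force $\Lambda$ to cancel $V_0$ to one part in $10^{51}$. A negative constant of this kind was introduced for other reasons in [7]. To see what remains, write $V=V_*+U$ and $\Lambda=-V_*$, with $V_*$ constant, and define $\psi=\int\sqrt V\,d\phi$. Then

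$$
-V\sqrt{1-\dot\phi^2}-\Lambda=\frac12\dot\psi^2-U+\mathcal O(\dot\psi^4/V).\tag{4.1}
$$

This is ordinary quintessence, with density $\rho_{\rm DE}=\rho_\phi+\Lambda$ and an equation of state $w_{\rm DE}$ that satisfies

$$
1+w\simeq(1+w_{\rm DE})\,\frac{\rho_{\rm DE}}{V}.\tag{4.2}
$$

Equation (4.2) has two consequences. First, the speed limit (2.8) is nearly saturated when $1+w_{\rm DE}$ is of order one, so its dependence on $M$ cannot be improved. Second, our bound concerns the equation of state of the tachyon itself, which is the quantity constrained in [6]. It does not restrict $w_{\rm DE}$. The sum $\rho_\phi+\Lambda$ may evolve appreciably while $\alpha$ stays fixed far beyond any measurable precision.

The results have definite limits of scope. They do not cover fields heavier than (A2) allows, or strongly inhomogeneous backgrounds. They do not constrain tachyon dark energy whose brane gauge field is not the photon, but such models do not predict (2.3) either. Finally, one could keep (2.3) and delete the vertex (2.9) by hand. That would no longer be the DBI theory, and of our observational bounds only (3.4) would apply to it.

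## 5 Conclusion

The term of the DBI action that makes $\alpha$ depend on the tachyon also lets photons annihilate into tachyon quanta. The cross section depends only on the height of the potential, and the Friedmann equations turn a limit on that height into a limit on the speed of the field.

The visibility of distant sources rules out a light tachyon as the sole dark energy when its gauge field is the photon. If a cosmological constant is added, the measured radiation density requires $1+w_0<10^{-51}$ for every light potential, and collider data lower this to $5\times10^{-55}$. This answers both questions left open in [6] for such potentials: neither a designer shape nor a spectator role allows appreciable motion.

The corresponding change of $\alpha$ since $z=0.15$ is below $2\times10^{-51}$. A drift detected by atomic clocks or quasar spectroscopy could therefore not be attributed to this field. Further progress on the speed limit will come from measurements of $N_{\rm eff}$ and of photon-photon scattering.

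## A Annihilation cross section

The photon term in (2.2) is the Maxwell action in the metric $h$. Inserting $\delta h_{\mu\nu}=\partial_\mu\chi\,\partial_\nu\chi/V$ into $\delta\mathcal L=\frac12T^{\mu\nu}\delta h_{\mu\nu}$ gives (2.9). Up to a phase, the amplitude for producing quanta with momenta $p$ and $p'$ is

$$
\mathcal M=\frac1V\,p_\mu p'_\nu\,\langle0|T^{\mu\nu}|\gamma\gamma\rangle .\tag{A.1}
$$

In the centre-of-mass frame, let the photons move along $\pm\hat{\mathbf z}$ with energy $\mathcal E=\sqrt s/2$ and linear polarisations $\mathbf e_1$ and $\mathbf e_2$. Their fields are $\mathbf E_j=\mathcal E\,\mathbf e_j$, $\mathbf B_1=\hat{\mathbf z}\times\mathbf E_1$ and $\mathbf B_2=-\hat{\mathbf z}\times\mathbf E_2$. The cross terms in $T^{00}$ and $T^{0i}$ vanish. For outgoing directions $\pm\mathbf n$, the cross term in the spatial part is

$$
n_in_jT^{ij}=-2\left[(\mathbf n\cdot\mathbf E_1)(\mathbf n\cdot\mathbf E_2)+(\mathbf n\cdot\mathbf B_1)(\mathbf n\cdot\mathbf B_2)\right].\tag{A.2}
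$$

Let $(\vartheta,\varphi)$ be the polar angles of $\mathbf n$. For the two parallel polarisation states, $|\mathcal M|=2\mathcal E^4\sin^2\vartheta\,|\cos2\varphi|/V$. For the two orthogonal states, $\cos2\varphi$ is replaced by $\sin2\varphi$. The Mandelstam variables satisfy $tu=4\mathcal E^4\sin^2\vartheta$, so

$$
\sum_{\rm pol}|\mathcal M|^2=\frac{t^2u^2}{2V^2}.\tag{A.3}
$$

Averaging over four polarisation states, and including a factor $1/2$ for identical final particles, we find

$$
\sigma=\frac12\cdot\frac14\cdot\frac{1}{16\pi s^2}\int_{-s}^0\frac{t^2(s+t)^2}{2V^2}\,dt=\frac{s^3}{7680\,\pi V^2}.\tag{A.4}
$$

Exchanging $s$ and $t$ in (A.3) gives the elastic cross section $\sigma(\gamma\chi\to\gamma\chi)=s^3/(192\pi V^2)$, which is forty times larger.

## B Thermal rates

**Absorption.** A photon of wavenumber $\omega$ that meets one of wavenumber $\epsilon$ at an angle $\theta$ has $s=2\omega\epsilon(1-\cos\theta)$. With $N_\epsilon=(e^{\epsilon/T}-1)^{-1}$, its annihilation rate is

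$$
\Gamma(\omega)=\int\frac{2\,d^3\epsilon}{(2\pi)^3}\,N_\epsilon\,(1-\cos\theta)\,\sigma
=\frac{8\omega^3}{7680\pi V^2}\cdot\frac{16}{5}\cdot\frac{8\pi^4T^6}{63}
=\frac{2\pi^3}{4725}\frac{\omega^3T^6}{V^2}.\tag{B.1}
$$

Here $16/5$ is the angular average of $(1-\cos\theta)^4$, and $\pi^{-2}\int\epsilon^5N_\epsilon\,d\epsilon=8\pi^4T^6/63$. The same weights give $\langle1-\cos\theta\rangle=5/3$ and $\langle\epsilon\rangle=5.95\,T$. These yield the values of $\langle s\rangle$ used in section 3.

If the final states have occupation numbers $N_1$ and $N_2$, the factor $N_\epsilon$ in the net attenuation is replaced by

$$
N_\epsilon(1+N_1)(1+N_2)-(1+N_\epsilon)N_1N_2 .\tag{B.2}
$$

When these occupation numbers do not exceed the Planck values, energy conservation gives $N_1N_2\le e^{-(\omega+\epsilon)/T}(1+N_1)(1+N_2)$. Since $1+N_\epsilon=e^{\epsilon/T}N_\epsilon$, the expression (B.2) is at least $N_\epsilon(1-e^{-\omega/T})$. This proves (3.5).

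**Production.** Elastic scattering is much faster than annihilation. It keeps the tachyon quanta in a Bose-Einstein distribution at the photon temperature, with some fugacity $y\le1$. Detailed balance gives

$$
\dot n+3Hn=2\mathcal R\,(1-y^2),\tag{B.3}
$$

where $\mathcal R$ is the number of photon annihilations per unit volume and time. Dropping the Bose enhancement of the final states can only lower $\mathcal R$, so

$$
2\mathcal R\ge\int\frac{2\,d^3\omega}{(2\pi)^3}\,N_\omega\,\Gamma(\omega)=\frac{16\pi^7}{297675}\frac{T^{12}}{V^2}.\tag{B.4}
$$

Divided by $n_{\rm eq}=\zeta(3)T^3/\pi^2$, this agrees with the photon-channel branon rate in eq. (31) of the first paper in [11].

Finally, $n/n_{\rm eq}={\rm Li}_3(y)/\zeta(3)$, and the slope of ${\rm Li}_3$ on $[0,1]$ is at most $\zeta(2)$. Therefore

$$
1-y^2\ge1-y\ge\frac{\zeta(3)}{\zeta(2)}\left(1-\frac{n}{n_{\rm eq}}\right).\tag{B.5}
$$

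Combining (B.3), (B.4) and (B.5) gives (3.11).
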